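\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\renewcommand{\H}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Up}{\mathbf U^+}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Vanishing viscosity for regional control problems\\ without controllability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity approximation of a stationary Hamilton-Jacobi equation whose Hamiltonian is discontinuous across a hyperplane, assuming neither controllability (coercivity) nor convexity. The viscous solutions then develop layers of order one, and their limits are discontinuous. We identify the missing junction condition, which is a balance law for the jumps. We prove that, for every Hamiltonian $H$ in this class, the approximation associated with $H+\theta|p|$ converges almost everywhere for all but countably many real numbers $\theta$, and we characterize the limit. For control problems it is the maximal Ishii subsolution. The exceptional values cannot be avoided: convergence fails, even in the sense of distributions, for a linear equation in $\R^3$ whose drift is affine on each side of the interface in the relevant region. Moreover, any bounded countable set can consist of exceptional values.
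\end{abstract}

%--------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------

In a regional control problem, the dynamics and the running cost change abruptly when the state crosses an interface. The model case is that of the half-spaces $\Omega_1:=\{x_N>0\}$ and $\Omega_2:=\{x_N<0\}$ of $\R^N$, separated by $\H:=\{x_N=0\}$. The stationary equations are
\begin{equation}\label{HJ}
u+H_i(x,Du)=0\quad\text{in }\Omega_i\qquad(i=1,2),
\end{equation}
and Ishii's definition of viscosity solutions completes them with
\begin{equation}\label{Ishii}
\min_{i=1,2}\big(u+H_i(x,Du)\big)\le0\le\max_{i=1,2}\big(u+H_i(x,Du)\big)\quad\text{on }\H .
\end{equation}
This problem has several solutions in general. Barles, Briani and Chasseigne \cite{BBC1,BBC2} represented the minimal one and the maximal one, $\Up$, as value functions. Imbert and Monneau \cite{IM,IMmd} restored uniqueness by prescribing a flux limiter on $\H$. A central question is then whether a solution is selected by the approximation
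\begin{equation}\label{visc}
-\e\Delta u^\e+u^\e+H(x,Du^\e)=0\quad\text{in }\R^N,\qquad H=H_i\text{ in }\Omega_i .
\end{equation}
For convex Hamiltonians, $u^\e$ converges to $\Up$. This was proved by Imbert and Nguyen \cite{IN}, and more simply by Barles, Briani, Chasseigne and Imbert \cite[Theorem 5.1]{BBCI}. Non-convex Hamiltonians were treated by Lions and Souganidis \cite{LS1,LS2} through the Kirchhoff condition. The book \cite{BC} gives a full account.

All these convergence results assume \emph{controllability}: the Hamiltonians are coercive, at least in the direction normal to $\H$. This is what provides regular subsolutions near the interface. It is also a strong restriction. It excludes any system whose drift can overcome the control, and any differential game in which neither player dominates. It even excludes linear equations. In the linear case one knows that small noise limits are carried by Filippov trajectories \cite{BOQ}, which settles the question when these are unique. For nonlinear equations without controllability, we know neither a general convergence result nor a candidate for the limit problem.

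Our purpose is to remove this assumption, and convexity along with it. We allow Hamiltonians which are merely Lipschitz continuous in $p$ and continuous in $x$ on each side, with asymptotic slopes in the normal direction. This covers all Bellman and Isaacs Hamiltonians with bounded, uniformly continuous data. The answer has three parts.

First, there is a limit problem. The function $u^\e$ may vary by an amount of order one within a distance $\e$ of $\H$. Its limit therefore has three values at a point of $\H$: the traces $u_1,u_2$ from the two sides, and the limit $u_0$ of $u^\e$ on $\H$ itself. They are linked by a \emph{jump law}
\[
\Phi_1(x,u_1-u_0)+\Phi_2(x,u_2-u_0)=0,
\]
where the $\Phi_i$ are explicit piecewise linear functions. The Kirchhoff condition takes over at the points where both terms vanish.

Second, the approximation converges generically. We embed the problem in the family
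\[
H_i^\theta(x,p):=H_i(x,p)+\theta|p|,\qquad\theta\in\R .
\]
For $\theta>0$, this gives the controller an additional velocity of size at most $\theta$. A small $\theta$ does not make the system controllable. We prove that, for all but countably many $\theta$, the viscous solutions converge almost everywhere to the unique solution of the limit problem (Theorem~\ref{thm:vv}). If the $H_i$ are convex and $\theta>0$, the limit is $\Up$ (Theorem~\ref{thm:Up}). If the Hamiltonians have the form $H_i(p)-l_i(x)$, convergence holds for all $\theta$ except possibly four explicit values.

Third, the word ``generically'' cannot be deleted. We give a linear equation in $\R^3$ for which $u^\e$ has no limit in the sense of distributions (Theorem~\ref{thm:counter}). Its drift is affine on each side of $\H$ in the region that matters. We deduce that the exceptional set may contain any prescribed bounded countable set (Corollary~\ref{cor:sharp}). Failures of selection by small noise are known for rough vector fields built on infinitely many scales \cite{CCS,GGS}. Here the only irregularity is one flat jump.

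Let us indicate what is borrowed. We use the half-relaxed limits and the viscosity formulation of Dirichlet conditions of Barles and Perthame \cite{BP}, and the notion of regular subsolution of \cite{BC}. The one-dimensional lemma in the Appendix is a non-coercive variant of the slope arguments of \cite{LS1,LS2} and \cite{IM}. Obtaining uniqueness for all but countably many members of a monotone family is a familiar device in front propagation; see for instance \cite{BSS}. The vector field in the counterexample is a two-fold singularity, a classical object of nonsmooth dynamics \cite{Fi,CJ}. Simpson and Jeffrey \cite{SJ} observed that noise randomizes the phase of the orbits leaving such a point. We prove that this phase keeps a memory of $\log\e$. Throughout, we consider one flat interface; discontinuities of higher codimension are not treated.

The plan is the following. Section~\ref{sec:K} introduces the limit problem and proves a comparison result. Section~\ref{sec:vv} deals with the vanishing viscosity approximation, and Section~\ref{sec:control} with the control case. The counterexample is in Section~\ref{sec:counter}. The Appendix contains the one-dimensional lemma.

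%--------------------------------------------------------------
\section{Kirchhoff solutions with jumps}\label{sec:K}
%--------------------------------------------------------------

\subsection{Assumptions and definitions}

Let $\nu_1:=e_N$ and $\nu_2:=-e_N$ be the inward normals to $\Omega_1$ and $\Omega_2$. We identify $\H$ with $\R^{N-1}$ and write points of $\Ob_i$ as $x'+z\nu_i$, with $x'\in\H$ and $z\ge0$. We set $a_+:=\max(a,0)$, $a_-:=\max(-a,0)$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. For $i=1,2$, we assume the following.

\begin{itemize}
\item[{[H0]}] The function $H_i:\Ob_i\times\R^N\to\R$ is continuous, and there is $M>0$ such that $|H_i(x,0)|\le M$ and $|H_i(x,p)-H_i(x,q)|\le M|p-q|$.
\item[{[H1]}] For every $R>0$ there is a modulus of continuity $\omega_R$ such that
\[
|H_i(x,p)-H_i(y,p)|\le\omega_R(|x-y|)(1+|p|)\quad\text{for }x,y\in\Ob_i\cap B_R .
\]
\item[{[H2]}] For every $x\in\H$, the limits $h_i^\pm(x):=\lim_{s\to+\infty}s^{-1}H_i(x,\pm s\nu_i)$ exist.
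\end{itemize}

These assumptions hold for
\[
H_i(x,p)=\inf_\beta\sup_\alpha\{-b_i(x,\alpha,\beta)\cdot p-l_i(x,\alpha,\beta)\}
\]
whenever $b_i,l_i$ are bounded and uniformly continuous in $x$, uniformly in the controls. In a control problem, $h_i^+$ is the largest available speed towards $\H$ and $h_i^-$ is the largest speed away from $\H$. Normal controllability means that the four functions $h_i^\pm$ are positive. Here they may have any sign, and may change sign along $\H$. Replacing $H_i$ by $H_i^\theta$ preserves the assumptions and adds $\theta$ to $h_i^\pm$.

By [H1], the functions $h_i^\pm$ are continuous. Set $h_i(x,q):=h_i^+(x)q_++h_i^-(x)q_-$ for $q\in\R$. We shall often use the following consequence of [H0]-[H2]. Given $x\in\H$ and $\gamma>0$, there is $C_\gamma$ such that, for $y\in\Ob_i$ close enough to $x$,
\begin{equation}\label{rec}
|H_i(y,p'+q\nu_i)-h_i(x,q)|\le\gamma|q|+M|p'|+C_\gamma\qquad(p'\in\H,\ q\in\R).
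\end{equation}
The functions which enter the jump law are
\begin{equation}\label{Phi}
\Phi_i(x,a):=\big(h_i^+(x)\big)_-\,a_+-\big(h_i^-(x)\big)_+\,a_- .
\end{equation}
They are nondecreasing in $a$ and nonincreasing with respect to $h_i^+$ and $h_i^-$.

We denote by $\mathcal T$ the set of $\psi\in C(\R^N)$ whose restrictions $\psi_i$ to $\Ob_i$ are of class $C^2$.

\begin{defi}\label{def:sol}
Let $u=(u_0,u_1,u_2)$ be a triple of bounded upper semicontinuous (usc) functions, defined on $\H$, $\Ob_1$ and $\Ob_2$ respectively. Let $u^\sharp$ be equal to $u_i$ in $\Omega_i$ and to $\max(u_0,u_1,u_2)$ on $\H$. We call $u$ a \emph{subsolution} for $(H_1,H_2)$ if the following four properties hold.
\begin{itemize}
\item[\rm(D)] Let $\psi\in C^2(\Ob_i)$ and let $x\in\Ob_i$ be a local maximum point of $u_i-\psi$. If $x\in\Omega_i$, or if $x\in\H$ and $u_i(x)>u_0(x)$, then $u_i(x)+H_i(x,D\psi(x))\le0$.
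\item[\rm(R)] If $x\in\H$ and $h_i^-(x)>0$, then $u_i(x)=\limsup_{y\to x,\,y\in\Omega_i}u_i(y)$.
\item[\rm(J)] $\Phi_1(x,u_1-u_0)+\Phi_2(x,u_2-u_0)\ge0$ on $\H$.
\item[\rm(K)] Let $\psi\in\mathcal T$ and let $x\in\H$ be a local maximum point of $u^\sharp-\psi$ in $\R^N$. If $\partial_{\nu_1}\psi_1(x)+\partial_{\nu_2}\psi_2(x)<0$, then $\min_i\big(u^\sharp(x)+H_i(x,D\psi_i(x))\big)\le0$.
\end{itemize}
A triple $v$ is a \emph{supersolution} if $-v$ is a subsolution for the Hamiltonians $-H_i(x,-p)$.
\end{defi}

This symmetry changes $h_i^\pm$ into $-h_i^\mp$ and $\Phi_i(x,a)$ into $-\Phi_i(x,-a)$. Thus a supersolution satisfies the reversed inequality in (J), and satisfies (R), with a $\liminf$, where $h_i^+<0$.

\begin{rem}
Property (D) says that $u_i$ is a subsolution in $\Omega_i$ with the Dirichlet condition $u_i=u_0$ in the viscosity sense. Property (K) is the Kirchhoff condition of \cite[Definition 6.1]{BBCI}. The origin of (J) is the following. A layer of height $a$ on the side $\Omega_i$, when it exists, is an exponential whose slope on $\H$ is $\Phi_i(x,a)/\e$. Since $u^\e$ is $C^1$, the two inward slopes add up to zero.
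\end{rem}

\begin{example}
Let $N=1$, $H_1=-c_1p-l_1$ and $H_2=c_2p-l_2$, with constants $c_i>0$ and $l_i$. Both drifts point away from $\H$, and $\Phi_i(a)=c_ia$. The solution is $u_i\equiv l_i$, $u_0=(c_1l_1+c_2l_2)/(c_1+c_2)$. The weights are the probabilities with which small noise chooses a side, as in the Peano phenomenon \cite{BB}.
\end{example}

\subsection{Comparison result for sub and supersolutions}

We first note that some jumps are forbidden.

\begin{lem}\label{lem:nojump}
Let $x\in\H$. If $u$ is a subsolution and $h_i^+(x)>0$, then $u_i(x)\le u_0(x)$. If $v$ is a supersolution and $h_i^-(x)<0$, then $v_i(x)\ge v_0(x)$.
\end{lem}

\begin{proof}
By symmetry we only consider $u$. Suppose that $u_i(x)>u_0(x)$. Take $\rho$ so small that $u_0(y)<u_i(x)$ for $y\in\H$, $|y-x|\le\rho$, and that \eqref{rec} holds with $\gamma=h_i^+(x)/2$ on the cylinder $\{|y'-x'|\le\rho,\ 0\le z\le\rho\}$. Fix $L$ with $L\rho^2>2\|u_i\|_\infty$, and maximize $u_i-L|y'-x'|^2-Kz$ on this cylinder.

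For large $K$, a maximum point $y$ satisfies $|y'-x'|<\rho$, $z<\rho$ and $u_i(y)\ge u_i(x)$. Hence (D) applies at $y$. Together with \eqref{rec}, it gives $Kh_i^+(x)/2\le C$ with $C$ independent of $K$, which is absurd.
\end{proof}

Under normal controllability, this lemma and (J) force $u_0=u_1=u_2$ on $\H$ for subsolutions, and one is back to the usual Kirchhoff condition. In general we have the following.

\begin{theo}[Comparison principle]\label{thm:comp}
Assume {\rm[H0]-[H2]}. Let $u$ be a subsolution for $(H_1^\theta,H_2^\theta)$ and $v$ a supersolution for $(H_1,H_2)$. Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\theta>0$;
\item $\theta=0$, {\rm[H1]} holds without the factor $1+|p|$, and none of the $h_i^\pm$ (which are then constant) vanishes.
\end{enumerate}
Then $u_0\le v_0$ on $\H$, and $u_i\le v_i$ on $\Ob_i$ for $i=1,2$.
\end{theo}

\begin{proof}
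We take $M$ large enough for [H0] to hold for both $H_i$ and $H_i^\theta$. Suppose that $m:=\max_j\sup(u_j-v_j)>0$. Fix $\alpha>0$ such that $M\alpha\le m/16$ and $\max_j\sup(u_j-v_j-\alpha\langle x\rangle)\ge m/2$. For $\kappa>0$ and $j=0,1,2$, set
\[
\Psi_j(x,y):=u_j(x)-v_j(y)-\frac{|x'-y'|^2}{\kappa}-\alpha\langle x\rangle,
\]
where $x,y$ belong to the domain of $u_j$ and $x_N=y_N$. The maximum over $j$ and $(x,y)$ is at least $m/2$. It is attained at some $(\bx,\by)$, which stays bounded as $\kappa\to0$, with $|\bx-\by|=O(\sqrt\kappa)$. By [H1] we can fix $\kappa$ so small that, in both cases (a) and (b),
\begin{equation}\label{absorb}
H_i(x,p)\ge H_i(y,p)-\frac m{16}-\frac\theta4|p|
\end{equation}
for all $p$ and all $x,y\in\Ob_i$ close to $\bx,\by$ respectively.

\medskip\noindent\textbf{Step 1: the points $\bx,\by$ are on $\H$.}
Otherwise they both lie in some $\Omega_i$. We release the constraint $x_N=y_N$ and maximize, near $(\bx,\by)$,
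\[
u_i(x)-v_i(y)-\frac{|x'-y'|^2}{\kappa}-\frac{(x_N-y_N)^2}{\sigma}-\alpha\langle x\rangle-|x-\bx|^2-|y-\by|^2 .
\]
As $\sigma\to0$, the maximum points $(x_\sigma,y_\sigma)$ tend to $(\bx,\by)$, and $u_i(x_\sigma)-v_i(y_\sigma)\ge m/2$. For some vector $p_\sigma$, possibly unbounded, the viscosity inequalities yield
\[
u_i(x_\sigma)+H_i(x_\sigma,p_\sigma)+\theta|p_\sigma|\le M\alpha+o(1),\qquad v_i(y_\sigma)+H_i(y_\sigma,p_\sigma)\ge o(1).
\]
Subtracting and using \eqref{absorb}, we get $m/2\le m/8+o(1)$, a contradiction.

\medskip\noindent\textbf{Step 2: use of the jump law.}
Choose $\theta_1\in[0,\theta/2]$ such that the four numbers $g_i^\pm:=h_i^\pm(\by)+\theta_1$ are nonzero. This is possible in both cases. Set $G_i(p):=H_i(\by,p)+\theta_1|p|$. By \eqref{absorb},
\begin{equation}\label{middle}
H_i(\by,p)\le G_i(p)\le H_i^\theta(\bx,p)+\frac m{16},\qquad h_i^\pm(\by)\le g_i^\pm\le h_i^\pm(\bx)+\theta .
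\end{equation}
Let $J$ be the set of indices $j$ for which $\Psi_j(\bx,\by)$ equals the maximum, and put
\[
a_i:=u_i(\bx)-u_0(\bx),\qquad b_i:=v_i(\by)-v_0(\by).
\]
Note that $\Psi_i-\Psi_0=a_i-b_i$ at $(\bx,\by)$. We claim that one of the following situations occurs.
\begin{itemize}
\item[(I)] There is $i\in J\cap\{1,2\}$ such that $a_i>0$ or $b_i<0$.
\item[(II)] $0\in J$ and, for $i=1,2$, we have $a_i\le0\le b_i$, with $a_i=0$ if $g_i^->0$ and $b_i=0$ if $g_i^+<0$.
\end{itemize}

If $0\notin J$, then $a_i>b_i$ for $i\in J$, and (I) holds. Suppose now that $0\in J$, so that $a_i\le b_i$. Let $\Gamma_i(a):=(g_i^+)_-a_+-(g_i^-)_+a_-$. Property (J) for $u$ and for $v$, together with \eqref{middle} and the monotonicity properties of \eqref{Phi}, gives
\[
0\le\Gamma_1(a_1)+\Gamma_2(a_2)\le\Gamma_1(b_1)+\Gamma_2(b_2)\le0 .
\]
Hence $\Gamma_i(a_i)=\Gamma_i(b_i)$ for $i=1,2$. If this common value is nonzero for some $i$, then $a_i=b_i\ne0$, so $i\in J$ and (I) holds.

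Otherwise $\Gamma_i(a_i)=\Gamma_i(b_i)=0$ for both $i$. If $a_i>0$, this forces $g_i^+>0$, which contradicts Lemma~\ref{lem:nojump} by \eqref{middle}. So $a_i\le0$, and $b_i\ge0$ in the same way. The remaining assertions of (II) follow from $\Gamma_i(a_i)=\Gamma_i(b_i)=0$.

\medskip\noindent\textbf{Step 3: reduction to the normal variable.}
In case (I), we consider only the index $i$ given there and set $u^*:=u_i(\bx)$, $v^*:=v_i(\by)$. In case (II), we consider both indices and set $u^*:=u_0(\bx)$, $v^*:=v_0(\by)$. In either case $u^*-v^*\ge m/2$. Let
\[
p_v:=\frac{2(\bx'-\by')}{\kappa},\qquad p_u:=p_v+\alpha\frac{\bx}{\langle\bx\rangle}.
\]
Both vectors belong to $\H$. By maximality there is $C>0$ such that, for $j=0,1,2$ and $x_N=y_N$,
\begin{multline}\label{joint}
\big[u_j(x)-u^*-p_u\cdot(x'-\bx')\big]-\big[v_j(y)-v^*-p_v\cdot(y'-\by')\big]\\
\le C\big(|x'-\bx'|^2+|y'-\by'|^2+x_N^2\big).
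\end{multline}
We claim that, for $x,y\in\H$ close to $\bx,\by$,
\begin{equation}\label{touch}
\begin{aligned}
u_i(x)&\le u^*+p_u\cdot(x'-\bx')+C|x'-\bx'|^2,\\
v_i(y)&\ge v^*+p_v\cdot(y'-\by')-C|y'-\by'|^2 .
\end{aligned}
\end{equation}
In case (II), \eqref{joint} with $j=0$ shows that $u_0,v_0$ satisfy these inequalities. Consider the first one for $u_i$. If $v_i(\by)=v^*$, it is \eqref{joint} with $y=\by$. If not, we are in case (II) with $b_i>0$, so $g_i^+>0$. Then $u_i\le u_0$ near $\bx$ by Lemma~\ref{lem:nojump}, and the inequality follows again. The second one is symmetric.

Now set $\delta:=m/16$ and
\[
f_i(q):=\frac{u^*+v^*}2+G_i(p_v+q\nu_i),\qquad\text{so that}\quad\frac{f_i(q)}{|q|}\to g_i^\pm\ne0\ \text{ as }q\to\pm\infty .
\]
There is $\eta>0$ with the following property. If $|x-\bx|\le\eta$, $r\ge u^*-\eta$, $p'\in\H$ and $|p'-p_u|\le\eta$, then
\begin{equation}\label{frozen}
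r+H_i^\theta(x,p'+q\nu_i)\le0\quad\Longrightarrow\quad f_i(q)\le-\delta .
\end{equation}
Indeed, by \eqref{middle} and $|p_u-p_v|\le\alpha$, the inequality on the left implies
\[
f_i(q)\le-\frac m8+o_\eta(1)(1+|q|).
\]
Choose $c,Q>0$ such that $|f_i(q)|\ge c|q|\ge\delta$ for $|q|\ge Q$. For small $\eta$, the last inequality gives $f_i(q)\le-\delta$ when $|q|\le Q$, and it excludes $f_i(q)\ge c|q|$ when $|q|\ge Q$. This proves \eqref{frozen}. In the same way, the supersolution inequality for $H_i$ near $(\by,v^*,p_v)$ implies $f_i(q)\ge\delta$.

For $\rho>0$ small, define
\begin{align*}
U(z)&:=\max_{|x'-\bx'|\le\rho}\big[u_i(x'+z\nu_i)-u^*-p_u\cdot(x'-\bx')-2C|x'-\bx'|^2\big],\\
V(z)&:=\min_{|y'-\by'|\le\rho}\big[v_i(y'+z\nu_i)-v^*-p_v\cdot(y'-\by')+2C|y'-\by'|^2\big].
\end{align*}
We check the assumptions of Lemma~\ref{lem:1d} in the Appendix. The function $U$ is usc and $V$ is lower semicontinuous. We have $U(0)\le0\le V(0)$ by \eqref{touch}, and $U\le V+Cz^2$ by \eqref{joint}.

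Let $\mu:=C\rho^2/2$. By \eqref{touch} and upper semicontinuity, there is $z_0\in(0,\rho)$ such that the bracket defining $U$ is less than $-\mu$ when $|x'-\bx'|=\rho$ and $z\le z_0$. Suppose that $U-\varphi$ has a local maximum at $z\in(0,z_0)$, with $U(z)>-\mu$. Then the maximum defining $U(z)$ is attained at an interior point $x'$, so (D) applies at $x'+z\nu_i$. If $\rho$ was chosen small enough in terms of $\eta$, then \eqref{frozen} applies too, and gives $f_i(\varphi'(z))\le-\delta$.

Finally, if $g_i^->0$, then $u_i(\bx)=u^*$ by Step 2, and (R) holds at $\bx$ by \eqref{middle}. Hence $\limsup_{z\downarrow0}U(z)\ge0$. The corresponding properties of $V$ are symmetric.

Lemma~\ref{lem:1d} now provides $q_i\in\R$ such that $f_i(q_i)=0$ and, for all small $\gamma>0$,
\begin{equation}\label{slopes}
U(z)\le(q_i-\gamma)z,\qquad V(z)\ge(q_i+\gamma)z\qquad\text{for small }z\ge0 .
\end{equation}
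We fix $\gamma$ so that moreover $|f_i(q_i\pm\gamma)|<\delta$.

\medskip\noindent\textbf{Step 4: conclusion.}
On $\Ob_i$, let
\[
\psi_i:=p_u\cdot(x'-\bx')+2C|x'-\bx'|^2+(q_i-\gamma)z .
\]
In case (I), suppose first that $a_i>0$. By \eqref{slopes}, $u_i-\psi_i$ has a local maximum at $\bx$. Then (D) and \eqref{frozen} give $f_i(q_i-\gamma)\le-\delta$, a contradiction. If $b_i<0$, we argue in the same way with $v_i$.

In case (II), we have $u^\sharp(\bx)=u^*$. The functions $\psi_1,\psi_2$ define $\psi\in\mathcal T$, and $u^\sharp-\psi$ has a local maximum at $\bx$, by \eqref{slopes} and by \eqref{touch} for $u_0$. If $q_1+q_2\le0$, then (K) applies and gives $f_i(q_i-\gamma)\le-\delta$ for some $i$, a contradiction. If $q_1+q_2>0$, the same argument with $v$ and the slopes $q_i+\gamma$ gives a contradiction.
\end{proof}

%--------------------------------------------------------------
\section{Vanishing viscosity approximation}\label{sec:vv}
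%--------------------------------------------------------------

Under [H0], classical elliptic theory \cite[Chapter 9]{GT} provides a unique bounded solution $u^\e$ of \eqref{visc} which belongs to $W^{2,r}_{\rm loc}(\R^N)$ for all $r<\infty$. It satisfies $|u^\e|\le\sup|H(\cdot,0)|\le M$. It is of class $C^1$, and it is a viscosity solution in each $\Omega_i$. We write $u^{\e,\theta}$ for the solution associated with $(H_1^\theta,H_2^\theta)$.

\begin{theo}[The vanishing viscosity limit]\label{thm:vv}
Assume {\rm[H0]-[H2]}.
\begin{enumerate}[\rm(i)]
\item There is an at most countable set $\Theta\subset\R$ with the following properties. For $\theta\notin\Theta$, the whole family $u^{\e,\theta}$ converges as $\e\to0$ to a function $U^\theta$, almost everywhere in $\R^N$ and almost everywhere on $\H$ (for the surface measure). Every subsolution $u$ and every supersolution $v$ for $(H_1^\theta,H_2^\theta)$ satisfy
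\[
u_i\le U^\theta\le v_i\ \text{ a.e. in }\Omega_i,\qquad u_0\le U^\theta\le v_0\ \text{ a.e. on }\H,
\]
and there are a subsolution and a supersolution for which equality holds a.e.
\item Suppose that {\rm[H1]} holds without the factor $1+|p|$, and that $\theta$ is none of the four numbers $-h_i^\pm$. Then $u^{\e,\theta}$ converges locally uniformly in $\Omega_1$, in $\Omega_2$ and on $\H$. The limit is given by the unique triple which is both a subsolution and a supersolution.
\end{enumerate}
\end{theo}

The usual half-relaxed limit $\ou:=\limsup^*u^\e$ is too coarse here, since it mixes the three values on $\H$. We separate them as follows. For $x\in\Ob_i$ and $R\ge0$, set
\[
w_{i,R}(x):=\limsup\{u^\e(y):\ \e\to0,\ y\to x,\ y\cdot\nu_i\ge R\e\},\qquad\ou_i:=\inf_{R\ge0}w_{i,R}.
\]
For $x\in\H$ and $\xi\in\R$, set
\[
P(x,\xi):=\limsup\{u^\e(y',\e\zeta):\ \e\to0,\ y'\to x',\ \zeta\to\xi\},\qquad\ou_0(x):=P(x,0).
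\]
All these functions are bounded and usc, and $\ou_i=\ou$ in $\Omega_i$. We define $\uu_0,\uu_1,\uu_2$ in the same way with lower limits.

\begin{pro}\label{pro:limit}
Assume {\rm[H0]-[H2]}. Then $(\ou_0,\ou_1,\ou_2)$ is a subsolution and $(\uu_0,\uu_1,\uu_2)$ is a supersolution for $(H_1,H_2)$.
\end{pro}

\begin{proof}
By symmetry it is enough to treat the upper limits. Property (D) at points of $\Omega_i$ is the standard stability result. Fix $x\in\H$ and set $P_1(\xi):=P(x,\xi)$, $P_2(\xi):=P(x,-\xi)$ for $\xi\ge0$. By definition,
\begin{equation}\label{Pinf}
P_i(0)=\ou_0(x),\qquad\limsup_{\xi\to\infty}P_i(\xi)\le\ou_i(x).
\end{equation}

\noindent\textbf{Step 1: the equation in the layer.}
Call $\varphi_i\in C^2([0,\infty))$ a \emph{barrier} if $\varphi_i(0)=0$ and $-\varphi_i''+h_i(x,\varphi_i')>0$ on $[0,\infty)$. We claim that, for barriers $\varphi_1,\varphi_2$:
\begin{itemize}
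\item $P_i-\varphi_i$ has no local maximum in $(0,\infty)$;
\item if $\varphi_1'(0)+\varphi_2'(0)<0$, then $P_1-\varphi_1$ and $P_2-\varphi_2$ do not both have a local maximum at $0$.
\end{itemize}
Set $\varphi(\xi):=\varphi_1(\xi)$ for $\xi\ge0$ and $\varphi(\xi):=\varphi_2(-\xi)$ for $\xi\le0$. If the claim fails, $P(x,\cdot)-\varphi$ has a local maximum at some $\xi_0$. Adding $(\xi-\xi_0)^4$ to $\varphi$, we may assume that it is strict. Take $\e_n\to0$, $y_n'\to x'$ and $\xi_n\to\xi_0$ such that $u^{\e_n}(y_n',\e_n\xi_n)\to P(x,\xi_0)$, and maximize near $(x',\xi_0)$ the function
\[
(y',\xi)\mapsto u^{\e_n}(y',\e_n\xi)-\varphi(\xi)-\e_n^{-1/2}|y'-y_n'|^2 .
\]
The maximum points satisfy $|y'-y_n'|=O(\e_n^{1/4})$, and therefore $\xi\to\xi_0$. They satisfy $\xi\ne0$ for large $n$. This is clear if $\xi_0\ne0$; if $\xi_0=0$, it holds because $u^{\e_n}$ is $C^1$ and $\varphi_1'(0)+\varphi_2'(0)<0$.

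Along a subsequence these points lie on the same side $i$. We write the viscosity inequality there and multiply it by $\e_n$. The tangential gradient of the test-function is $O(\e_n^{-1/4})$, so \eqref{rec} gives $-\varphi_i''+h_i(x,\varphi_i')\le0$ at $|\xi_0|$ in the limit. This is a contradiction.

\medskip\noindent\textbf{Step 2: proof of (J).}
For $c>0$, the function $j(1-e^{-c\xi})$ is a barrier on side $i$ in two cases:
\[
j>0\text{ and }c>-h_i^+(x),\qquad\text{or}\qquad j<0\text{ and }c<h_i^-(x).
\]
Let $a_i:=\ou_i(x)-\ou_0(x)$ and $\gamma>0$. There is such a barrier $\varphi_i$ with $j>a_i$ and $\varphi_i'(0)=jc\le\Phi_i(x,a_i)+\gamma$. Indeed, if $\Phi_i(x,a_i)\ge0$, we take $j$ slightly above $(a_i)_+$ and $c$ slightly above $(h_i^+(x))_-$. If $\Phi_i(x,a_i)<0$, we take $j$ slightly above $a_i<0$ and $c$ slightly below $h_i^-(x)>0$.

By \eqref{Pinf}, $P_i-\varphi_i$ attains its maximum on $[0,\infty)$, and by Step 1 it does so at $0$. Step 1 then gives $\varphi_1'(0)+\varphi_2'(0)\ge0$. Letting $\gamma\to0$, we obtain (J).

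\medskip\noindent\textbf{Step 3: proof of (D) and (K).}
Using the barriers $j(1-e^{-c\xi})$ with $c>M$ and $j\downarrow0$, we deduce from Step 1 and \eqref{Pinf} that $P_i\le\max(\ou_0(x),\ou_i(x))$. If $y_n\to x$ in $\Ob_i$ and $\e_n\to0$, then along a subsequence $y_n\cdot\nu_i/\e_n$ either converges or tends to $+\infty$. Therefore
\[
\ou_i\le w_{i,0}\le\max(\ou_0,\ou_i)\quad\text{on }\H,\qquad\text{and}\qquad\ou^{\,\sharp}=\ou .
\]

Suppose that $\ou_i-\psi$ has a strict local maximum at $x\in\H$ and that $\ou_i(x)>\ou_0(x)$. Since $\ou_0$ is usc, $w_{i,0}-\psi$ also has a strict local maximum at $x$, and $w_{i,0}(x)=\ou_i(x)$. Along a subsequence, $u^\e-\psi$ has local maximum points $y_\e\to x$ relative to $\Ob_i$, with $u^\e(y_\e)\to\ou_i(x)$. As $\ou_i(x)>\ou_0(x)$, we have $y_\e\notin\H$ for small $\e$. Passing to the limit in the equation gives (D).

For (K), we may assume that the maximum of $\ou-\psi$ is strict. The nearby maximum points of $u^\e-\psi$ are not on $\H$, because $u^\e$ is $C^1$ and $\partial_{\nu_1}\psi_1+\partial_{\nu_2}\psi_2<0$ near $x$. We pass to the limit along a subsequence for which they stay on one side.

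\medskip\noindent\textbf{Step 4: proof of (R).}
Suppose that $h:=h_i^-(x)>0$, and let $\ell:=\limsup_{y\to x,\,y\in\Omega_i}\ou(y)$. Then $\ell\le\ou_i(x)$ since $\ou_i$ is usc. Given $\gamma>0$, choose $\rho$ such that $\ou<\ell+\gamma$ on $\{|y'-x'|\le\rho,\ 0<z\le\rho\}$, and such that \eqref{rec} holds there with the error term $h|q|/4$. With $c:=h/2$ and $z_0:=\gamma/K$, consider
\[
W^\e:=\ell+\gamma+\frac{2M}{\rho^2}|y'-x'|^2+K(z_0-z)+2Me^{-cz/\e}
\]
on the cylinder $\{|y'-x'|\le\rho,\ 0\le z\le z_0\}$. Its normal slope $q$ satisfies $q\le-K$. For $\e\le1$ and a constant $C$ independent of $K$ and $\e$, we have
\[
-\e\Delta W^\e\ge-c|q|-C,\qquad H_i(y,DW^\e)\ge\tfrac34h|q|-C .
\]
We fix $K$ so large that $z_0\le\rho$ and $-\e\Delta W^\e-M+H_i(y,DW^\e)>0$. Then $u^\e-W^\e$ has no interior maximum. On the boundary of the cylinder, $u^\e\le W^\e$ for small $\e$. So $u^\e\le W^\e$ inside, which gives $w_{i,R}(x)\le\ell+2\gamma+2Me^{-cR}$. We let $R\to\infty$ and $\gamma\to0$.
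\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vv}]
Part (ii) follows from Proposition~\ref{pro:limit} and from Theorem~\ref{thm:comp}(b), applied to $H_i^\theta$.

For (i), we identify a triple with the function on $\R^N$ equal to $u_i$ in $\Omega_i$ and to $u_0$ on $\H$. Let $\ou^{\,\theta}$ and $\uu^\theta$ be the upper and lower triples of the family $u^{\e,\theta}$. By Theorem~\ref{thm:comp}(a), if $\theta'>\theta$, then every subsolution for the parameter $\theta'$ is below every supersolution for the parameter $\theta$. In particular,
\[
\ou^{\,\theta'}\le\uu^\theta\le\ou^{\,\theta}.
\]
Let $\Lambda$ be a finite measure equivalent to the sum of the Lebesgue measure on $\R^N$ and the surface measure on $\H$. The function $\theta\mapsto\int\ou^{\,\theta}\,d\Lambda$ is nonincreasing, so the set $\Theta$ of its discontinuity points is at most countable.

For $\theta\notin\Theta$, the monotone limits of $\ou^{\,\theta'}$ as $\theta'\downarrow\theta$ and as $\theta'\uparrow\theta$ coincide $\Lambda$-a.e. Call $U^\theta$ their common value. If $u$ is a subsolution and $v$ a supersolution for the parameter $\theta$, then
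\[
u\le\uu^{\theta'}\le\ou^{\,\theta'}\quad\text{for }\theta'<\theta,\qquad v\ge\ou^{\,\theta'}\quad\text{for }\theta'>\theta .
\]
Hence $u\le U^\theta\le v$ at every point where the two limits coincide. Taking $u=\ou^{\,\theta}$ and $v=\uu^\theta$, we get $\ou^{\,\theta}=\uu^\theta=U^\theta$ at all these points.
\end{proof}

\begin{rem}
The proofs of Theorem~\ref{thm:comp} and Proposition~\ref{pro:limit} do not use the fact that there are only two half-spaces. They apply to a junction of finitely many half-spaces glued along $\H$, for bounded viscous solutions satisfying the classical condition $\sum_i\partial_{\nu_i}u^\e=0$. The sums in (J) and (K) then run over all branches.
\end{rem}

%--------------------------------------------------------------
\section{The regional control problem}\label{sec:control}
%--------------------------------------------------------------

In this section the Hamiltonians are convex in $p$, as in control problems. An \emph{Ishii subsolution} is a bounded usc function on $\R^N$ which is a viscosity subsolution of \eqref{HJ} and of the first inequality in \eqref{Ishii}. We denote by $\Up_\theta$ the supremum of all Ishii subsolutions for $(H_1^\theta,H_2^\theta)$. In the controllable case, this is the value function over regular strategies of \cite{BBC1}. The next result is the counterpart of \cite{IN} and \cite[Theorem 5.1]{BBCI} without controllability.

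\begin{theo}\label{thm:Up}
Assume {\rm[H0]-[H2]}, and that $H_1,H_2$ are convex in $p$. For every $\theta>0$ outside the countable set $\Theta$, $u^{\e,\theta}$ converges to $\Up_\theta$ almost everywhere in $\R^N$.
\end{theo}

\begin{proof}
We write $H_i$ instead of $H_i^\theta$. By convexity, and since $\theta>0$,
\begin{equation}\label{nondeg}
h_i^++h_i^->0\quad\text{on }\H .
\end{equation}
By the standard stability result, $\limsup^*u^{\e,\theta}$ is an Ishii subsolution, so $U^\theta\le\Up_\theta$. For the converse, we show that every Ishii subsolution $u$ coincides in $\Omega_1\cup\Omega_2$ with a subsolution in the sense of Definition~\ref{def:sol}. This is enough: the proof of Theorem~\ref{thm:vv} gives $u\le U^\theta$ outside a null set which does not depend on $u$.

Set $u_i:=u$ in $\Omega_i$ and, for $x\in\H$,
\[
u_i(x):=\begin{cases}\limsup_{y\to x,\,y\in\Omega_i}u(y)&\text{if }h_i^-(x)>0,\\ u(x)&\text{otherwise,}\end{cases}\qquad u_0(x):=\min(u_1(x),u_2(x)).
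\]
These functions are usc because $\{h_i^->0\}$ is open in $\H$, and they are below $u$. Property (R) holds by construction, and (J) holds because $u_i-u_0\ge0$. For the two other properties we use the following facts, in which $x\in\H$.

\medskip\noindent\textbf{Fact 1.}
\emph{Let $u_i-\psi$ have a local maximum at $x$, relative to $\Ob_i$. If $h_i^-(x)>0$, then $u_i(x)+H_i(x,D\psi(x)-t\nu_i)\le0$ for some $t\ge0$. If $h_i^+(x)\le0$, this holds with $t=0$.}

We may assume that the maximum is strict. By (R), the function $u_i-\psi-\sigma/z$ has maximum points $y_\sigma\in\Omega_i$ with $y_\sigma\to x$ and $u(y_\sigma)\to u_i(x)$ as $\sigma\to0$. There we have
\[
u(y_\sigma)+H_i(y_\sigma,D\psi(y_\sigma)-t_\sigma\nu_i)\le0\quad\text{with }t_\sigma>0 .
\]
The numbers $t_\sigma$ are bounded, by \eqref{rec} and $h_i^-(x)>0$, and we pass to the limit. If $h_i^+(x)\le0$, then $h_i^-(x)>0$ by \eqref{nondeg}, and the convex function $q\mapsto H_i(x,D\psi(x)+q\nu_i)$ is nonincreasing. So we can take $t=0$.

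\medskip\noindent\textbf{Fact 2.}
\emph{If $u_2(x)<u(x)$, then $h_1^+(x)\le0$. The same holds with the indices exchanged.}

The assumption implies that $h_2^-(x)>0$ and that $u\le u(x)-2\gamma$ in $\Omega_2$ near $x$, for some $\gamma>0$. Suppose that $h_1^+(x)>0$. Fix $\rho$ small and $L$ with $L\rho^2>2\|u\|_\infty$. We maximize
\[
u(y)-L|y'-x'|^2-Ky_N\quad\text{on }\{|y'-x'|\le\rho,\ -\gamma/K\le y_N\le\rho\}.
\]
For large $K$, the maximum is attained at an interior point with $y_N\ge0$. The gradient of the test-function there is $p'+K\nu_1=p'-K\nu_2$, with $|p'|\le2L\rho$. By \eqref{rec}, the Ishii inequality gives $K\min(h_1^+(x),h_2^-(x))/2\le C$ with $C$ independent of $K$. This is absurd.

\medskip
We now prove (D) on $\H$. If, say, $u_1(x)>u_0(x)$, then $u_2(x)<u(x)$. Fact 2 gives $h_1^+(x)\le0$, and Fact 1 gives the required inequality.

To prove (K), let $u^\sharp-\psi$ have a local maximum at $x\in\H$, and suppose that $q_i:=\partial_{\nu_i}\psi_i(x)$ satisfy $q_1+q_2<0$. We may assume that $u^\sharp(x)=u_1(x)$. If $h_1^+(x)\le0$, Fact 1 concludes. Otherwise, Fact 2 gives $u_2=u$ on $\H$ near $x$. Then $u^\sharp=u$ near $x$, and $u_1(x)=u_2(x)=u(x)$.

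Let $p'$ be the tangential gradient of $\psi$ at $x$, and set $F_i(q):=u(x)+H_i(x,p'+q\nu_i)$. Suppose that $F_1(q_1)>0$ and $F_2(q_2)>0$. If $F_i(q)\le0$ for some $q>q_i$, then convexity gives $h_i^-(x)>0$ and $F_i>0$ on $(-\infty,q_i]$, which contradicts Fact 1. Hence $F_i>0$ on $[q_i,\infty)$ for both $i$.

Choose $q$ with $q_1<q<-q_2$. The $C^2$ function $\psi(y',0)+qy_N$ is above $\psi$ near $x$ and agrees with it at $x$. It is therefore a test-function for $u$, and the Ishii inequality gives $\min(F_1(q),F_2(-q))\le0$. This contradiction proves (K).
\end{proof}

%--------------------------------------------------------------
\section{On the exceptional values}\label{sec:counter}
%--------------------------------------------------------------

We now take $N=3$. Let $\chi:\R\to\R$ be smooth, bounded and Lipschitz continuous, with $\chi(r)=r$ for $|r|\le10$. Its only role is to make the drift bounded. For $k\in(0,1)$, define $b=b_i$ in $\Omega_i$ by
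\[
b_1(x):=\big(1,\,-1,\,\chi(x_2)+k\chi(x_1)\big),\qquad b_2(x):=\big(1,\,1,\,\chi(x_2)-k\chi(x_1)\big).
\]
We consider the linear equation
\begin{equation}\label{linear}
-\e\Delta u^\e+u^\e-b(x)\cdot Du^\e=l(x)\quad\text{in }\R^3 .
\end{equation}

\begin{theo}[Non-convergence]\label{thm:counter}
For every $k<1$ close enough to $1$, there are a smooth function $l$ with $0\le l\le1$ and a function $\phi\in C_c^\infty(\R^3)$, with $\phi\ge0$ and $\int\phi=1$, such that the bounded solution of \eqref{linear} satisfies
\[
\liminf_{\e\to0}\int u^\e\phi\,dx<\limsup_{\e\to0}\int u^\e\phi\,dx .
\]
\end{theo}

The mechanism is as follows. For $x_1<0$, the wedge $|x_2|<k|x_1|$ of $\H$ is attracting, and the trajectories which slide on it are driven into the origin. Beyond the origin, trajectories wind around the $x_1$-axis. They cross $\H$ at times which grow geometrically, with a ratio $\mu$ that is large when $k$ is close to $1$. The noise launches this spiral at the scale $\e^{1/3}$, so its phase at scale $1$ depends on $\log\e$.

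Let $X_t=(y_t,w_t,z_t)$ be a weak solution of $dX=b(X)\,dt+\sqrt{2\e}\,dB$ with $X_0=x$. It spends zero time on $\H$, and It\^o's formula for $W^{2,r}$ functions \cite[Section 2.10]{Kr} gives
\begin{equation}\label{rep}
u^\e(x)=\mathbb E\int_0^\infty e^{-t}\,l(X_t)\,dt .
\end{equation}

\begin{lem}\label{lem:spiral}
There are a nonempty open set $O\subset\R^3$ and a constant $c_1>0$ with the following property. If $0<d\le1/20$ and $0<1-k\le d/20$, there is a sequence $\e_n\to0$ such that, for $\e=\e_n$ and every $x\in O$, with probability at least $c_1$,
\[
d/10\le|z_t|\le10\,d
\]
during a time interval of length $1$ contained in $[0,4]$.
\end{lem}

The point is that $c_1$ does not depend on $d$ or $k$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $c_2:=e^{-4}c_1$ and fix an integer $n_0>1/c_2$. For $1\le j\le n_0$, set $d_j:=200^{-j}$, and assume that $1-k\le d_{n_0}/20$. The intervals $[d_j/10,10d_j]$ are disjoint. So there are smooth functions $l_j\ge0$, with $l_j=1$ on $\{d_j/10\le|x_3|\le10d_j\}$ and $\sum_jl_j\le1$. Let $u_j^\e$ be the corresponding solutions of \eqref{linear}, and take $\phi$ supported in $O$.

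By \eqref{rep} and Lemma~\ref{lem:spiral}, $\limsup_{\e\to0}\int u_j^\e\phi\ge c_2$ for every $j$. On the other hand, $\sum_ju_j^\e\le1$. Hence $\liminf_{\e\to0}\int u_j^\e\phi\le1/n_0<c_2$ for some $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spiral}]
Set $\kappa:=1-k$, so that $\kappa\le1/4$. We shall choose, in this order, a small constant $\gamma$ and two large constants $r_*$ and $\Xi$. They are absolute, and so are the constants implied by $O(\cdot)$. We take
\[
O:=\{(y_0,w_0,z_0):\ |y_0+1|<\gamma,\ |w_0|<\gamma,\ |z_0|<\gamma\}.
\]

\noindent\textbf{Step 0: rescaling.}
Put $s:=\e^{1/3}$, which is assumed to be small, and
\[
\tau:=\frac{t+y_0}{s},\qquad(Y,W,Z):=\Big(\frac ys,\frac ws,\frac z{s^2}\Big),\qquad e_j:=\sqrt{2s}\,B^j_t\ \ (j=1,2),\qquad\beta:=\sqrt{2/s}\,B^3_t .
\]
In the time $\tau$, the process $\beta$ is $\sqrt2$ times a Brownian motion. Thus, for any finite stopping time $T$ and $\lambda,c>0$, conditionally on the past up to $T$,
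\begin{equation}\label{expo}
\PP\big(|\beta_{T+\tau}-\beta_T|\le c+\lambda\tau\ \text{ for all }\tau\ge0\big)\ge1-2e^{-\lambda c}.
\end{equation}
Let $E_0$ be the event that $|e_1|,|e_2|\le1$ for $t\le4$. Its probability tends to $1$ as $\e\to0$. All the pathwise estimates below are made on $E_0$ and for $t\le4$. Then $|y|,|w|\le10$, and
\[
Y=\tau+e_1,\qquad dW=-\sgn Z\,d\tau+de_2,\qquad dZ=(W+kY\sgn Z)\,d\tau+d\beta .
\]
Let $A^\pm:=kY\pm W$. The drift of $Z$ is $A^+$ when $Z>0$, and $-A^-$ when $Z<0$. Up to a total error of at most $4$ on any time interval, we have:
\begin{equation}\label{rates}
\text{while }\pm Z>0,\quad A^\pm\text{ decreases at rate }\kappa\text{ and }A^\mp\text{ increases at rate }1+k .
\end{equation}

\noindent\textbf{Step 1: the funnel.}
For $\tau<0$ we write $r:=-\tau$. The initial time is $-r_0$, where $r_0=|y_0|/s\ge1/(2s)$. Let $E_1$ be the event that $|\beta_\tau-\beta_{-r_*}|\le r$ for all $\tau\in[-r_0,-r_*]$. By time reversal and \eqref{expo}, $\PP(E_1)\ge1/2$. We claim that, on $E_0\cap E_1$,
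\begin{equation}\label{funnel}
|Z|\le2r_*\quad\text{and}\quad|A^\pm|\le2r_*\qquad\text{at time }-r_* .
\end{equation}
The functions $\hat W:=W-e_2$ and $\hat Z:=Z-(\beta-\beta_{-r_*})$ are Lipschitz continuous in $\tau$, with
\[
\hat W'=-\sgn Z,\qquad\hat Z'=\hat W+k\tau\sgn Z+\vartheta,\qquad|\vartheta|\le2 .
\]
The discontinuous terms cancel in $S:=\hat Z+k\tau\hat W$, since $S'=(1+k)\hat W+\vartheta$. As $\hat W=(\hat Z-S)/(kr)$, we get
\begin{equation}\label{S}
\Big(\frac S{r^2}\Big)'=-\frac{\kappa}{kr}\,\frac S{r^2}+\frac{1+k}{k}\,\frac{\hat Z}{r^3}+\frac{\vartheta}{r^2}.
\end{equation}
Initially, $|\hat W|\le2\gamma r_0$ and $|\hat Z|\le5\gamma r_0^2$. Consider the largest interval $[-r_0,\bar\tau]$, with $\bar\tau\le-r_*$, on which $|\hat W|\le r/4$. If $r_*\ge8$, then $\hat Z'\sgn Z\le-r/4$ on this interval. For $\tau$ in it, there are two cases.

If $Z$ has vanished before $\tau$, and $-r'$ is its last zero, then
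\[
|Z_\tau|\le-\tfrac18(r'^2-r^2)+r+r'\le2r .
\]
If not, then $|Z_\tau|\le5\gamma r_0^2-\frac18(r_0^2-r^2)$, which forces $r\ge r_0/2$ when $\gamma$ is small. In both cases,
\[
|\hat Z|\le3r+5\gamma r_0^2\,\mathbf 1_{\{r\ge r_0/2\}} .
\]
We integrate \eqref{S}, in which the first term on the right has a favorable sign. This gives $|S|+|\hat Z|=O(\gamma+1/r_*)\,r^2$. We fix $\gamma$ and $r_*$ so that this implies $|\hat W|\le r/8$. Then $\bar\tau=-r_*$, and \eqref{funnel} follows.

\medskip\noindent\textbf{Step 2: the launch.}
On $E_0\cap E_1$, by \eqref{rates} and \eqref{funnel}, the drift of $Z$ is bounded by $D:=2r_*+2\Xi+6$ during the time interval $[-r_*,-r_*+\Xi+1]$. Let $\varphi$ be the continuous function with $\varphi(0)=0$, slope $-K$ on $[0,\Xi]$ and slope $K'$ on $[\Xi,\Xi+1]$. Let $E_2$ be the event that
\[
|\beta_{-r_*+\tau}-\beta_{-r_*}-\varphi(\tau)|\le1\quad\text{for }0\le\tau\le\Xi+1 .
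\]
We take $K:=D+2r_*+2$, and then $K'$ large in terms of $r_*$ and $\Xi$. On $E_0\cap E_1\cap E_2$, the process $Z$ is then negative on $[-r_*+1,-r_*+\Xi]$ and larger than $1$ at time $-r_*+\Xi+1$. The event $E_2$ is independent of $E_1$, and its probability is an absolute constant $c_0>0$.

Let $\sigma_0$ be the first time after $-r_*+\Xi$ at which $Z=1$. Let $\mathcal A$ be the event that
\[
\sigma_0\le-r_*+\Xi+1,\qquad\Xi\le A^+(\sigma_0)\le3\Xi,\qquad|A^-(\sigma_0)|\le\Xi .
\]
It is determined by the past up to $\sigma_0$. On $E_0\cap E_1\cap E_2$, between $-r_*$ and $\sigma_0$ the process $Z$ is positive for a time at most $2$. So, if $\Xi$ is large compared with $r_*$, \eqref{rates} and \eqref{funnel} show that $E_0\cap E_1\cap E_2\subset\mathcal A$. Therefore $\PP(\mathcal A)\ge c_0/2-o(1)$ as $\e\to0$, uniformly for $x\in O$.

\medskip\noindent\textbf{Step 3: the spiral.}
Let $\sigma_n'$ be the first zero of $Z$ after $\sigma_n$, and let $\sigma_{n+1}$ be the first time after $\sigma_n'$ at which $Z=(-1)^{n+1}$. Define $(\xi_n,\zeta_n)$ as $(A^+,A^-)(\sigma_n)$ if $n$ is even, and as $(A^-,A^+)(\sigma_n)$ if $n$ is odd.

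Put $\lambda_n:=(2^n\Xi)^{1/2}$. Let $\mathcal G$ be the event that, for every $n$, the bound in \eqref{expo} holds with $c=1/2$ and $\lambda=\lambda_n$, for $T=\sigma_n$ and for $T=\sigma_n'$ (when these times are finite). If $\Xi$ is large, then $\PP(\mathcal G\mid\mathcal A)\ge1/2$. Hence
\[
\PP(E_0\cap\mathcal A\cap\mathcal G)\ge c_1:=c_0/8
\]
for small $\e$. From now on we work on this event.

We prove by induction that $\xi_n\ge2^n\Xi$ and $|\zeta_n|\le\xi_n$, as long as $t\le4$. This is true for $n=0$. Assume it for $n$; by symmetry we may take $n$ even. By \eqref{rates}, for $0\le\tau\le\sigma_n'-\sigma_n$,
\begin{equation}\label{arc}
\Big|\,|Z_{\sigma_n+\tau}|-1-\xi_n\tau+\frac{\kappa\tau^2}2\Big|\le\frac12+2\sqrt{\xi_n}\,\tau .
\end{equation}
It follows that
\begin{equation}\label{duration}
\xi_n-2\sqrt{\xi_n}\le\frac\kappa2(\sigma_n'-\sigma_n)\le\xi_n+3\sqrt{\xi_n}.
\end{equation}
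Define $\mu>1$ by $\mu+\mu^{-1}=2(1+k)/\kappa$; then $\mu\ge3/\kappa\ge12$. By \eqref{rates} and \eqref{duration}, at time $\sigma_n'$ we have
\[
A^+=-\xi_n+O(\sqrt{\xi_n}),\qquad A^-=(\mu+\mu^{-1})\xi_n+\zeta_n+O(\mu\sqrt{\xi_n}).
\]
During the next unit of time, $A^+$ and $A^-$ change by $O(1)$. So the drift of $Z$ is at most $-\xi_n/2$ on both sides of $\H$. Since $\lambda_n\le\sqrt{\xi_n}$, this gives $\sigma_{n+1}\le\sigma_n'+1$, and
\[
\xi_{n+1}=(\mu+\mu^{-1})\xi_n+\zeta_n+O(\mu\sqrt{\xi_n}),\qquad\zeta_{n+1}=-\xi_n+O(\sqrt{\xi_n}).
\]
For large $\Xi$, this completes the induction.

The quantity $m_n:=\xi_n+\zeta_n/\mu$ lies between $\frac{11}{12}\xi_n$ and $\frac{13}{12}\xi_n$. It satisfies
\[
m_{n+1}=\mu\,m_n\big(1+O(\xi_n^{-1/2})\big).
\]
Since $\sum_n\xi_n^{-1/2}=O(\Xi^{-1/2})$, a last enlargement of $\Xi$ gives
\begin{equation}\label{growth}
\tfrac12\,\Xi\mu^n\le\xi_n\le4\,\Xi\mu^n,\qquad\sigma_{n+1}-\sigma_n\le\frac{3\xi_n}{\kappa}\le\mu\,\xi_n .
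\end{equation}

\noindent\textbf{Step 4: choice of $\e$.}
Define $\e_n=s^3$ by $s\,\Xi\mu^n=d$, and let $n$ be large. By \eqref{growth},
\[
s\xi_n\in[d/2,\,4d],\qquad0\le s\sigma_n\le5d+o(1)\le1/2 .
\]
In particular, the first $n$ crossings take place before $t=4$. Consider the times such that $s\tau\in[1,2]$. They form an interval of length $1$ in the variable $t$, contained in $[0,4]$. On this interval, $\tilde t:=s(\tau-\sigma_n)\in[1/2,2]$. Since $\kappa\le d/20$, \eqref{duration} shows that $\tau<\sigma_n'$. Multiplying \eqref{arc} by $s^2$, we get
\[
|z_t|=s\xi_n\tilde t-\frac{\kappa\tilde t^{\,2}}2+o(1)\in\Big[\frac d4-\frac d{10}-o(1),\ 8d+o(1)\Big].
\]
This proves the lemma, after discarding finitely many $n$.
\end{proof}

Thus $0\in\Theta$ for the Hamiltonians $L_i(x,p):=-b_i(x)\cdot p-l(x)$. Copies of this example show that nothing better than countability can be said about $\Theta$.

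\begin{cor}\label{cor:sharp}
Let $(\theta_n)$ be a bounded sequence of real numbers. There are Hamiltonians $H_1,H_2$ in $\R^3$, smooth in $x$ and satisfying {\rm[H0]-[H2]}, such that for every $n$ the family $u^{\e,\theta_n}$ has no limit in the sense of distributions.
\end{cor}

\begin{proof}
Let $c_*>0$ be the difference between the two sides of the inequality in Theorem~\ref{thm:counter}. Take $\rho$ large, a smooth cut-off function $0\le\vartheta\le1$ equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$, and the points $x^n:=(5\rho n,0,0)\in\H$. Set
\[
H_i(x,p):=\sum_n\vartheta(x-x^n)\big[L_i(x-x^n,p)-\theta_n|p|\big].
\]
In $B_\rho$, the function $u^{\e,\theta_n}(\cdot+x^n)$ solves \eqref{linear}. Its difference with the bounded solution $u^\e$ of \eqref{linear} in $\R^3$ solves the homogeneous equation in $B_\rho$ and is bounded by $2$.

For a small $c>0$ depending only on $\|b\|_\infty$, the function $2e^{c(\langle x\rangle-\rho)}$ is a supersolution of the homogeneous equation for all $\e\le1$. By the maximum principle, the difference is at most $c_*/4$ in absolute value on the support of $\phi$, provided that $\rho$ is large. Hence $\int u^{\e,\theta_n}(x+x^n)\phi(x)\,dx$ has no limit.
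\end{proof}

\appendix
%--------------------------------------------------------------
\section{Appendix}
%--------------------------------------------------------------

We prove the one-dimensional result used in Theorem~\ref{thm:comp}. No Lipschitz bound is assumed, so the slopes at the origin may be infinite.

\begin{lem}\label{lem:1d}
Let $f\in C(\R)$ satisfy $f(q)/|q|\to g^\pm\ne0$ as $q\to\pm\infty$, and let $\delta,\mu,z_0,C>0$. Let $U$ and $-V$ be bounded usc functions on $[0,z_0]$, with $U(0)\le0\le V(0)$ and $U\le V+Cz^2$. Assume the following, for $C^2$ test-functions $\varphi$.
\begin{enumerate}[\rm(i)]
\item If $U-\varphi$ has a local maximum at $z\in(0,z_0)$ and $U(z)>-\mu$, then $f(\varphi'(z))\le-\delta$.
\item If $V-\varphi$ has a local minimum at $z\in(0,z_0)$ and $V(z)<\mu$, then $f(\varphi'(z))\ge\delta$.
\item $\limsup_{z\downarrow0}U(z)\ge0$ if $g^->0$, and $\liminf_{z\downarrow0}V(z)\le0$ if $g^+<0$.
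\end{enumerate}
Then there is $q\in\R$ with $f(q)=0$ such that, for every small $\gamma>0$, we have $U(z)\le(q-\gamma)z$ and $V(z)\ge(q+\gamma)z$ for all small $z\ge0$.
\end{lem}

\begin{proof}
Set
\[
\underline s:=\liminf_{z\downarrow0}\frac{U(z)}z,\qquad\overline s:=\limsup_{z\downarrow0}\frac{V(z)}z .
\]
Then $-\infty\le\underline s\le\overline s\le+\infty$. We first show that $f$ is negative near $\underline s$ in the extended real line.

\medskip\noindent\textbf{Case 1: $\underline s$ is finite.}
Given $\gamma>0$, take $z_1>0$ with $U(z_1)<(\underline s+\gamma)z_1$ and $(|\underline s|+\gamma)z_1<\mu$. The function
\[
U(z)-(\underline s-\gamma)z-2\gamma z^2/z_1
\]
is nonpositive at $0$ and at $z_1$, and positive for small $z>0$. So it has a positive maximum in $(0,z_1)$, at which $U>-\mu$. By (i), $f\le-\delta$ at some point of $(\underline s-\gamma,\underline s+3\gamma)$. Letting $\gamma\to0$, we get $f(\underline s)\le-\delta$.

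\medskip\noindent\textbf{Case 2: $\underline s=+\infty$.}
For every large $Q$, the function $U(z)-Qz$ has a positive maximum in $(0,z_0)$. Hence $f(Q)\le-\delta$.

\medskip\noindent\textbf{Case 3: $\underline s=-\infty$.}
We must show that $g^-<0$. If not, $f>0$ on $(-\infty,-Q]$ for some $Q>0$. Take $z_1>0$ with $U(z_1)<-2Qz_1$ and $2Qz_1<\mu$. By (iii), for small $\sigma>0$ the function $U(z)+Qz-\sigma/z$ exceeds $-Qz_1$ somewhere in $(0,z_1)$. It is below this value at $z_1$ and near $0$. So it has an interior maximum, at which $U>-\mu$. By (i), $f(-Q-\sigma/z^2)\le-\delta$ there, a contradiction.

\medskip
Applying the same argument to $-V$ and $q\mapsto-f(-q)$, we find that $f$ is positive near $\overline s$. Therefore $\underline s<\overline s$, and $f$ has a zero $q\in(\underline s,\overline s)$.

Let $\gamma>0$ be so small that $q-\gamma>\underline s$ and $f(q-\gamma)>-\delta$. Take $z_1>0$ with $U(z_1)<(q-\gamma)z_1$ and $|q-\gamma|z_1<\mu$. By (i), the function $U(z)-(q-\gamma)z$ cannot have a positive maximum in $(0,z_1)$. Hence it is nonpositive on $[0,z_1]$. The inequality for $V$ is symmetric.
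\end{proof}

\end{document}
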